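\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}

\begin{document}

\title{Truncated envelopes and geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ross and Witt Nystr\"om that the
Legendre transform of the maximal envelope of a test curve is a weak
geodesic ray. The maximal envelope is an increasing limit of ordinary
envelopes. By looking at one tangent line to the test curve, we show that
the Legendre transforms of these are already exact geodesics, on time
intervals that exhaust the half line.
\end{abstract}

\section{Introduction}

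Let $L$ be a holomorphic line bundle over a compact connected complex
manifold $X$ of dimension $n$. When $L$ is ample, its smooth strictly
positive metrics form an infinite dimensional Riemannian manifold, whose
geodesics solve a homogeneous complex Monge-Amp\`ere equation
\cite{Mabuchi,Semmes,Donaldson}. Ross and Witt Nystr\"om \cite{RWN}
discovered that a concave curve of singularity types determines a weak
geodesic ray from any starting point. The purpose of this paper is to
simplify the proof of their theorem.

We identify a metric with its potential, and write $\PSH(L)$ for the set
of plurisubharmonic (psh) potentials on $L$, including $-\infty$. A
\emph{test curve} is a family $\psi_\lambda\in\PSH(L)$,
$\lambda\in\mathbb R$, that is concave in $\lambda$ at each point of $X$,
and for which there are $a<b$ such that $\psi_a$ is locally bounded and
\[
\psi_\lambda=\psi_a\quad\text{for }\lambda\le a,\qquad
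\psi_\lambda\equiv-\infty\quad\text{for }\lambda>b .
\]
Such a curve is decreasing in $\lambda$. Given a locally bounded
$\phi\in\PSH(L)$, the \emph{maximal envelope} is
\begin{equation}\label{eq:envelope}
\phi_\lambda:={\sup}^*\{\psi\in\PSH(L):\psi\le\phi,\ \psi\sim\psi_\lambda\}.
\end{equation}
Here $\psi\sim\psi'$ means that $\psi-c\le\psi'\le\psi+c$ for some
constant $c$, and the star is upper semicontinuous regularization.

\begin{theorem}[{Ross--Witt Nystr\"om \cite[Theorem 1.1]{RWN}}]\label{thm:main}
For any test curve $\psi_\lambda$ and any locally bounded
$\phi\in\PSH(L)$, the Legendre transform
\[
\widehat\phi_t:={\sup_\lambda}^*\{\phi_\lambda+\lambda t\},
\qquad t\in[0,\infty),
\]
is a weak geodesic ray of locally bounded psh potentials emanating from
$\phi$.
\end{theorem}

In \cite{RWN} the bundle $L$ is ample, $\phi$ is smooth and the
$\psi_\lambda$ have small unbounded locus. We need none of these
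assumptions.

To fix the meaning of the conclusion, let $A=\{0<|w|<1\}\subset\mathbb C$,
put $t=-\ln|w|$, and let $\Omega_T\subset X\times A$ be the region
$0<t<T$. A curve of potentials $V_t$ is identified with the rotation
invariant potential $V(x,w)=V_t(x)$ on the pullback of $L$ to $X\times A$.
It is a \emph{weak geodesic} for $0<t<T$ if $V$ is locally bounded and psh,
and
\[
\MA(V):=(dd^cV)^{n+1}=0\quad\text{on }\Omega_T
\]
in the sense of Bedford--Taylor. It is a \emph{weak geodesic ray} if
$T=\infty$, and it \emph{emanates from} $\phi$ if $V_t\to V_0=\phi$
uniformly as $t\to0$.\medskip

Adding a constant to the test curve does not change \eqref{eq:envelope},
so we assume throughout that $\psi_a\ge\phi$. For $T>0$ define the
\emph{truncated envelope} and its Legendre transform by
\begin{align}
u^T_\lambda&:=\sup\{u\in\PSH(L): u\le\phi,\ u\le\psi_\lambda+(b-a)T\},
\label{eq:u}\\
U^T_t&:=\sup_\lambda\{u^T_\lambda+\lambda t\}.\label{eq:U}
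\end{align}
As $T\to\infty$ the curves $U^T$ increase almost everywhere to
$\widehat\phi$. Our observation is that they solve the equation before one
passes to the limit.

\begin{theorem}\label{thm:finite}
The curve $U^T_t$ is a weak geodesic for $0<t<T$.
\end{theorem}

Theorem \ref{thm:main} then follows by monotone convergence.\medskip

There are several earlier proofs of Theorem \ref{thm:main}. The original
one shows that the non-pluripolar Monge-Amp\`ere measure of $\phi_\lambda$
is carried by $\{\phi_\lambda=\phi\}$, and deduces that the Aubin-Mabuchi
energy is affine along $\widehat\phi_t$. A much shorter argument, also due
to Ross and Witt Nystr\"om, was published by Darvas
\cite[Section 2.4]{Darvas}; it already allows bounded $\phi$ and arbitrary
singularities. It forms a second envelope, the largest subgeodesic ray below
$\min\{\phi+bt,\sup_\lambda(\psi_\lambda+\lambda t)+C\}$ (compare
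\cite{RWN2}), computes it by Kiselman's minimum principle and Legendre
duality, and uses the comparison principle for geodesics to see that the
limit as $C\to\infty$ is a geodesic. Darvas--Di Nezza--Lu
\cite[Section 4]{DDL} developed this method for big classes. Later accounts
\cite{DX,DZ,DM,Xia} establish a bijection between rays and those test
curves that are fixed by the operation \eqref{eq:envelope}. To deduce
Theorem \ref{thm:main} from the bijection one must also know that this
operation is idempotent, which is obtained from the theory of
non-pluripolar products (see \cite[Section 2]{DM}).

The argument in \cite{Darvas} is the closest to ours. We take from it the
approximating curves \eqref{eq:U} and the use of Kiselman's principle to
produce candidates for \eqref{eq:u}. That principle is used in the same
way by Darvas--Rubinstein \cite{DR}, and its relevance to test curves is
credited in \cite{RWN} to Berndtsson. What we add is Theorem
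\ref{thm:finite}, of which we know no earlier statement, and its direct
proof. This makes unnecessary the second envelope, the duality between
test curves and subgeodesic rays, and the existence and comparison theory of
geodesic segments. Nor do we use idempotency, non-pluripolar products or
energy. Beyond elementary properties of psh functions we quote only two
local results of Bedford--Taylor, both of which also underlie the earlier
proofs. The applications to filtrations in \cite{RWN} are not revisited
here.\medskip

\noindent\textbf{Organization: } Section \ref{sec:convex} explains the idea
in one real variable, and Section \ref{sec:prelim} recalls the classical
tools. The proof itself consists of two routine lemmas in Section
\ref{sec:envelopes} and the argument of Section \ref{sec:rays}, where the
main point is Proposition \ref{prop:key}.

\section{Motivation in one variable}\label{sec:convex}

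Nothing in this section is needed later. Fix $x\in X$, and consider the
obstacle in \eqref{eq:u} as a function of $\lambda$:
\[
f(\lambda)=\min\{\phi(x),\ \psi_\lambda(x)+(b-a)T\}.
\]
At $\lambda=a$ the second entry exceeds the first by at least $(b-a)T$. To
lose this lead by $\lambda=b$ it must reach a slope of $-T$ or less, and
being concave it stays that steep afterwards. So the graph of $f$ is flat
up to some $\lambda_0$, where it has a corner (or a jump) that skips all
slopes in $(-T,0)$. The Legendre transform turns a corner into a line
segment:
\[
\sup_\lambda\{f(\lambda)+\lambda t\}=\phi(x)+\lambda_0t
\qquad\text{for }0\le t\le T.
\]
A convex function that lies below a segment at its two ends lies below it
throughout. Thus the obstacle cannot prevent us from raising $U^T$ inside
$\Omega_T$ while keeping it psh. Since $U^T$ is made of envelopes, it should
follow that it cannot be raised there at all, and this is what the
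homogeneous Monge-Amp\`ere equation says.

\section{Preliminaries}\label{sec:prelim}

We use the elementary properties of psh functions found in
\cite[Chapter 2]{Klimek}. In particular, if a family of psh functions is
locally uniformly bounded above, then its regularized supremum is psh and
agrees with the supremum almost everywhere. About the Monge-Amp\`ere
operator we need the following.

\begin{theorem}[{Bedford--Taylor \cite[Proposition 9.1, Theorem 7.4]{BT}}]
\label{thm:BT}
Let $u$ be a locally bounded psh function on an open set
$\Omega\subset\mathbb C^m$.
\begin{enumerate}
\item[(i)] For each ball $B\Subset\Omega$ there is a psh function
$\tilde u\ge u$ on $\Omega$ with $\tilde u=u$ outside $\overline B$ and
$(dd^c\tilde u)^m=0$ on $B$.
\item[(ii)] If locally bounded psh functions $u_j$ increase to $u$ almost
everywhere, then $(dd^cu_j)^m\to(dd^cu)^m$ weakly.
\end{enumerate}
\end{theorem}

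We also need the simplest case of Kiselman's minimum principle
\cite{Kiselman}. For completeness we include a proof by analytic discs, for
which no originality is claimed (compare \cite{LP}).

\begin{lemma}[Kiselman]\label{lem:kiselman}
Let $W$ be a locally bounded, rotation invariant psh potential over
$X\times A$. Then $W_t(x)$ is convex in $t$, and
$v:=\inf_{t>0}\{W_t-\lambda t\}$ lies in $\PSH(L)$ for each
$\lambda\in\mathbb R$.
\end{lemma}

\begin{proof}
A radial subharmonic function is convex in $\ln|w|$, which is the first
claim. For the second we may take $\lambda=0$, since $t$ is pluriharmonic,
and work in a chart over which $L$ is trivial. As an infimum of upper
semicontinuous functions, $v$ is upper semicontinuous. Let $D$ be a closed
disc in a complex line, and let $h$ be continuous on $D$ and harmonic
inside, with $v<h$ on $\partial D$. We must show that $v\le h$ on $D$.

Finitely many of the relatively open sets $\{W_{t_j}<h\}$ cover
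$\partial D$. Take a subordinate partition of unity $\chi_j$ on
$\partial D$ and put $\tau=\sum_j\chi_jt_j>0$. By convexity,
$W_{\tau(z)}(z)<h(z)$ on $\partial D$. Extend $\tau$ harmonically to $D$,
so that $\tau=\operatorname{Re}g$ inside with $g$ holomorphic. The function
$z\mapsto W_{\tau(z)}(z)$ is upper semicontinuous on $D$, and it is
subharmonic inside, where it equals $W(z,e^{-g(z)})$. Hence
$v(z)\le W_{\tau(z)}(z)\le h(z)$ on $D$.
\end{proof}

\section{Test curves and truncated envelopes}\label{sec:envelopes}

Call a family $v_\lambda\in\PSH(L)$ \emph{admissible} if it decreases in
$\lambda$, equals $\phi$ for $\lambda\le a$, and is identically $-\infty$
for $\lambda>b$.

\begin{lemma}\label{lem:envelopes}
The families $u^T_\lambda$ and $\phi_\lambda$ are admissible. For each
$\lambda$, the potentials $u^T_\lambda$ increase to $\phi_\lambda$ almost
everywhere as $T\to\infty$.
\end{lemma}

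\begin{proof}
Both upper bounds in \eqref{eq:u} are upper semicontinuous, so the
regularization of $u^T_\lambda$ is itself a candidate, and
$u^T_\lambda\in\PSH(L)$. It decreases in $\lambda$, increases in $T$, and
is admissible because $\psi_a\ge\phi$. With $c=\sup_X(\psi_a-\phi)$ we have
\[
\psi_\lambda-c\le u^T_\lambda\le\psi_\lambda+(b-a)T,
\]
so $u^T_\lambda$ is a candidate in \eqref{eq:envelope}. Conversely, each
candidate in \eqref{eq:envelope} lies below $u^T_\lambda$ for large $T$.
Thus $\phi_\lambda=\sup^*_Tu^T_\lambda$, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:legendre}
Let $v_\lambda$ be admissible and put
$V_t=\sup_\lambda\{v_\lambda+\lambda t\}$ for $t\ge0$. Then $V$ is psh over
$X\times A$, each $V_t$ lies in $\PSH(L)$, and
\begin{equation}\label{eq:bounds}
\phi+at\le V_t\le\phi+bt .
\end{equation}
\end{lemma}

\begin{proof}
The bounds are immediate. If $a=\lambda_0<\dots<\lambda_N=b$ has gaps at
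most $\delta$, then monotonicity in $\lambda$ gives
\[
0\le V_t-\max_j\{v_{\lambda_j}+\lambda_jt\}\le\delta t .
\]
So $V$ and each $V_t$ are locally uniform limits of psh potentials.
\end{proof}

In particular the star in the definition of $\widehat\phi_t$ can be
dropped, as was shown by a different argument in
\cite[Section 2.4]{Darvas}.

\section{Geodesic segments and geodesic rays}\label{sec:rays}

Fix $T>0$ and abbreviate $u_\lambda=u^T_\lambda$, $U=U^T$ and $C=(b-a)T$.

\begin{proposition}\label{prop:key}
Let $W\ge U$ be a psh potential over $X\times A$ that equals $U$ outside a
compact subset of $\Omega_T$. Then $W=U$.
\end{proposition}

\begin{proof}
The potential $\max_\theta W(x,e^{i\theta}w)$ is upper semicontinuous by
compactness of the circle, hence psh, and it satisfies the same hypotheses.
So we may assume that $W$ is rotation invariant.

Fix $x_0\in X$ and $t_0>0$. By convexity there is a $\lambda$ such that
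$W_t(x_0)-\lambda t$ is smallest at $t=t_0$. By Lemma \ref{lem:kiselman},
\[
v:=\inf_{t>0}\{W_t-\lambda t\}\in\PSH(L).
\]
It suffices to prove that $v\le u_\mu$ for every $\mu<\lambda$, for then
\[
W_{t_0}(x_0)=v(x_0)+\lambda t_0\le u_\mu(x_0)+\lambda t_0
\le U_{t_0}(x_0)+(\lambda-\mu)t_0,
\]
and we can let $\mu$ tend to $\lambda$.

Since $W_t=U_t$ for small $t$ and for $t\ge T$, and $U_t\to\phi$ as
$t\to0$,
\begin{equation}\label{eq:ends}
v\le\phi\qquad\text{and}\qquad v\le U_t-\lambda t\quad\text{for }t\ge T.
\end{equation}
This settles the case $\mu\le a$, where $u_\mu=\phi$. For $a<\mu<\lambda$,
by \eqref{eq:u} it remains to show that
\[
v(x)\le\psi_\mu(x)+C\qquad\text{whenever }v(x)>-\infty .
\]
At such a point $\psi_\nu(x)$ is finite for all $\nu<\lambda$. Indeed, if
$\psi_\nu(x)=-\infty$ then $U_t(x)\le\phi(x)+\nu t$, and \eqref{eq:ends}
forces $v(x)=-\infty$. Hence $\mu<b$, and the concave function
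$\nu\mapsto\psi_\nu(x)$ has a supporting line at $\mu$. That is, there is
an $s\in\mathbb R$ with
\begin{equation}\label{eq:tangent}
\psi_\nu(x)+\nu s\le\psi_\mu(x)+\mu s\qquad\text{for all }\nu\in\mathbb R.
\end{equation}
If $s<T$, the first inequality of \eqref{eq:ends} and the case $\nu=a$ of
\eqref{eq:tangent} give
\[
v(x)\le\phi(x)\le\psi_a(x)\le\psi_\mu(x)+(\mu-a)s\le\psi_\mu(x)+C.
\]
If $s\ge T$, the second inequality of \eqref{eq:ends}, the bound
$u_\nu\le\psi_\nu+C$ and \eqref{eq:tangent} give
\[
v(x)\le U_s(x)-\lambda s
\le\sup_\nu\{\psi_\nu(x)+C+\nu s\}-\mu s\le\psi_\mu(x)+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemmas \ref{lem:envelopes} and \ref{lem:legendre}, $U$ is locally
bounded and psh. Let $B\Subset\Omega_T$ be a ball that is relatively
compact in a chart over which the bundle is trivial. Theorem
\ref{thm:BT}(i) gives a psh potential $W\ge U$ over $X\times A$ that equals
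$U$ outside $\overline B$ and has $\MA(W)=0$ on $B$. By Proposition
\ref{prop:key}, $W=U$. Such balls cover $\Omega_T$, so $\MA(U)=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:envelopes} and \ref{lem:legendre}, the potential
$\Phi(x,w)=\widehat\phi_t(x)$ is locally bounded and psh, and by
\eqref{eq:bounds} it emanates from $\phi$. Let $T\to\infty$ through the
integers. By Lemma \ref{lem:envelopes} there is a single null set in $X$
outside which $u^T_\lambda(x)$ increases to $\phi_\lambda(x)$ for all
rational $\lambda$. For such $x$ and all $t>0$,
\[
\widehat\phi_t(x)\ge\lim_{T\to\infty}U^T_t(x)
\ge\sup_{\lambda\in\mathbb Q}\{\phi_\lambda(x)+\lambda t\}
=\widehat\phi_t(x),
\]
where the equality holds because $\phi_\lambda$ decreases in $\lambda$.
Thus $U^T$ increases to $\Phi$ almost everywhere. For each $S>0$, Theorem
\ref{thm:finite} gives $\MA(U^T)=0$ on $\Omega_S$ once $T\ge S$, so
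$\MA(\Phi)=0$ on $\Omega_S$ by Theorem \ref{thm:BT}(ii). As $S$ is
arbitrary, $\widehat\phi_t$ is a weak geodesic ray.
\end{proof}

\begin{remark}
The introduction of \cite{RWN} asks only that $\psi_\lambda$ be locally
bounded for $\lambda\le a$, while the formal definition there, like ours,
also makes it constant. The weaker condition gives nothing more. By
concavity, the slopes of $\psi_\lambda$ on $[a,\infty)$ are at most
$M=\sup_X(\psi_a-\psi_{a-1})$. So the curve equal to $\psi_a$ for
$\lambda\le a$ and to $\psi_\lambda-M(\lambda-a)$ for $\lambda\ge a$ is a
test curve in our sense, and it has the same maximal envelope.
\end{remark}

\begin{remark}
Nothing was integrated over $X$, and compactness of $X$ served only to make
$\psi_a-\phi$ bounded. Under that hypothesis the proof is valid on any
complex manifold. It also applies unchanged to $\theta$-psh functions, for
any smooth closed real $(1,1)$-form $\theta$, since $L$ enters only through
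local potentials.
\end{remark}

\end{document}
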